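\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{Conditioned L\'evy processes and the\\ conditions of Sinai and Spitzer.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable L\'evy process started at $x>0$ stays positive up to a large time $t$ with a probability of order $x^{\alpha\rho}t^{-\rho}$. For a general L\'evy process or random walk, the regular variation of the space factor and of the time factor are known as Sinai's and Spitzer's conditions. We express these conditions directly in terms of the L\'evy triplet. Sinai's condition with index in $(0,1)$ is equivalent, without any assumption, to one linear condition on the generator. For the index $1$, we obtain a necessary and sufficient condition for the relative stability of the overshoot. Spitzer's condition with parameter in $(0,1)$ is equivalent to a second linear condition, provided that the real part of the characteristic exponent is asymptotically increasing, and both implications fail without this proviso. As an application, we show that any process which satisfies both Sinai's and Spitzer's conditions is attracted to a strictly stable law.\\

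\noindent{\sc Key words and phrases}: L\'evy processes conditioned to stay positive, ladder heights, Sinai's condition, Spitzer's condition, Wiener-Hopf factorization, domains of attraction.\\

\noindent MSC 2020 subject classifications: 60 G 51, 60 G 50, 60 G 52, 60 F 05.
\end{abstract}

\section{Introduction and preliminary results}

In this work $(X,P_x)$ is a real L\'evy process which starts from $x$, has infinite lifetime and is not deterministic. We write $P$ and $E$ when $x=0$. The characteristic exponent is defined by $E(e^{i\lambda X_t})=e^{-t\Psi(\lambda)}$ and the generator is
\[\A f(x)=bf'(x)+\frac{\sigma^2}2f''(x)+\int_{\R}[f(x+y)-f(x)-f'(x)l(y)]\,\Pi(dy)\,,\]
where $l(y)=(-1)\vee(y\wedge1)$. A random walk $(S_n)$ is included in this setting through the compound Poisson process which has the same steps.

Let $\kappa_+$ and $\kappa_-$ be the Laplace exponents of the ascending and descending ladder height processes. In the compound Poisson case we take weak ascending and strict descending ladder heights. Suitably normalized, these Bernstein functions satisfy the Wiener-Hopf factorization
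\begin{equation}\label{wh}
\Psi(\lambda)=\kappa_+(-i\lambda)\,\kappa_-(i\lambda)\,,\qquad\lambda\in\R\,,
\end{equation}
see \cite{Be}, Chap.~VI and \cite{Fe}, Chap.~XVIII. The renewal function $h$ of the descending ladder height process is given by $\int_{[0,\infty)}e^{-zx}\,dh(x)=1/\kappa_-(z)$. The process conditioned to stay positive is the $h$-transform of $X$ killed at $T=\inf\{t:X_t<0\}$, see \cite{CD}.

When $X$ is strictly stable with index $\alpha$ and $\rho=P(X_1<0)\in(0,1)$, the function $h$ is proportional to $x^{\alpha\rho}$ and $P_x(T>t)\sim cx^{\alpha\rho}t^{-\rho}$. Caballero and Chaumont \cite{CC} computed the Lamperti representation of the killed process and of its transforms by $x^{\alpha\rho}$ and $x^{\alpha\rho-1}$. They also showed that the minimum of the killed process and that of the process conditioned to stay positive have Beta laws. We ask which L\'evy processes share these features at large scales. The two exponents lead to two classical conditions.

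\begin{itemize}
\item {\it Sinai's condition} with index $\beta\in(0,1]$: the function $h$ is regularly varying at $\infty$ with index $\beta$. By Karamata's theorem, this means that $\kappa_-$ is regularly varying at $0$ with index $\beta$, i.e.\ that the ladder height process is attracted to a stable subordinator (a drift if $\beta=1$). For $\beta<1$, the Dynkin-Lamperti theorem shows that it holds if and only if the law of $x^{-1}\inf_{t<T}X_t$ under $P_x$ converges to the Beta$(1-\beta,\beta)$ law. For $\beta=1$, it holds if and only if $X_T/x$ tends to $0$ in probability, which is called relative stability of the overshoot.

\item {\it Spitzer's condition} with parameter $\rho$: $\lim_{t\to\infty}P(X_t<0)=\rho$. For $0<\rho<1$, it is equivalent to the generalized arcsine law, and also to the regular variation of $P_x(T>t)$ with index $-\rho$.
\end{itemize}
We refer to \cite{Sp,Ro,BD} and to \cite{Be}, Chap.~III and VI for these equivalences.

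Both conditions hold when $X$ is {\it attracted to a strictly stable law} which charges $(-\infty,0)$, that is when $X_t/c(t)$ converges to such a law for some norming function $c$, see Rogozin \cite{Ro}. (Nonzero constants count as strictly $1$-stable.) Outside this case they are hard to verify. Greenwood, Omey and Teugels \cite{GOT} and Rivero \cite{Ri} proved that the first one is equivalent to
\[\lim_{x\to\infty}\int_0^\infty t^{-1}P(x<-X_t\le cx)\,dt=\beta\log c\,,\qquad c>1\,,\]
but this involves the laws of all the variables $X_t$. Stability of the overshoot was studied by Doney and Maller \cite{DM}, and sufficient conditions for $\beta=1$ were given by Uchiyama \cite{Uc}. Spitzer's condition has been characterized for $\rho\in\{0,1\}$ by Kesten and Maller \cite{KM}. For $0<\rho<1$, Emery \cite{Em} and Doney \cite{Do1,Do2} treated walks which are strongly asymmetric or nearly symmetric, see \cite{Do3}, Chap.~7 for a survey. As far as we know, no general criterion in terms of $(b,\sigma,\Pi)$ has been given for either condition. The aim of this paper is to give such criteria.

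Let $\T$ be the set of bounded continuous functions on $\R$ which are smooth near $0$. For $f\in\T$ and $x>0$, put
\[\A_xf=\A[f(\cdot/x)](0)\,.\]
For a random walk this is simply $E(f(S_1/x))-f(0)$. We will use the truncated moments
\[m(x)=\A_xl\,,\qquad Q(x)=\A_x(l^2)=\frac{\sigma^2}{x^2}+\int_{\R}\Big(1\wedge\frac{y^2}{x^2}\Big)\Pi(dy)\,,\]
and the function $H=Q+|m|$, which is equivalent to that of Pruitt \cite{Pr}. Our criteria involve the two functions
\[F_\beta(y)=\frac{(1+y)_+^\beta-1}{y}\qquad\mbox{and}\qquad G_\rho(y)=\arg(1+e^{i\pi\rho}y)\,,\]
where $0<\beta,\rho<1$, $F_\beta(0)=\beta$ and the argument is taken in $(-\pi,\pi)$.

Let us explain where they come from. The function $F_\beta$ is an average of translates of $y_+^{\beta-1}$, the function which conditions a stable process with $\alpha\rho=\beta$ to hit $0$ continuously. In the stable case $\A_xF_\beta=\beta(1+\alpha)^{-1}\Phi(\beta-1)x^{-\alpha}$, where $\Phi$ is the Laplace exponent of the L\'evy process which represents the killed process in \cite{CC}. Thus $\A_xF_\beta$ is a substitute at scale $x$ for Lamperti's exponent. Similarly $\rho-G_\rho(y)/\pi=P(y+Z<0)$, where $Z$ is a shifted Cauchy variable such that $P(Z<0)=\rho$.

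In section 3 we prove that for every L\'evy process and $0<\beta<1$,
\[\mbox{Sinai's condition holds with index $\beta$}\iff\A_xF_\beta=o(Q(x))\,,\]
and we give the corresponding criterion for $\beta=1$. In section 4 we prove, under a monotonicity hypothesis (M) on $\re\Psi$, that for $0<\rho<1$,
\[\mbox{Spitzer's condition holds with parameter $\rho$}\iff\A_xG_\rho=o(Q(x))\,.\]
For a random walk, (M) concerns the law of $|S_1|$ only. We do not characterize Spitzer's condition when (M) fails, but we show that both implications may then be false. In section 5 we prove, again without any assumption, that the two conditions together force $X$ to be attracted to a strictly stable law. All these results rest on the next section, where we show that (\ref{wh}) passes to the limit under rescaling.

\section{Limit processes and their Wiener-Hopf factors}

Let $Q_x$ be the sum of $\sigma^2x^{-2}\delta_0$ and of the image of $l(y/x)^2\Pi(dy)$ by $y\mapsto y/x$. Its mass is $Q(x)$, and for $f\in\T$,
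\begin{equation}\label{rep}
\A_xf=m(x)f'(0)+\int_{\R}\frac{f(y)-f(0)-f'(0)l(y)}{l(y)^2}\,Q_x(dy)\,.
\end{equation}
The integrand, taken equal to $f''(0)/2$ at $0$, is bounded and continuous. Hence
\begin{equation}\label{bound}
|\A_xf-m(x)f'(0)|\le C_f\,Q(x)\,.
\end{equation}
In particular, if $f'(0)\ne0$, then the relations $\A_xf=o(H(x))$ and $\A_xf=o(Q(x))$ are equivalent. This applies to $F_\beta$ and $G_\rho$.

Recall that a nonzero Bernstein function $\phi$ is holomorphic in $\{\re z>0\}$, continuous on its closure, and satisfies for $r>0$
\begin{equation}\label{bern}
\re\phi(z)\ge\phi(\re z)\,,\quad|\arg\phi(z)|\le|\arg z|\,,\quad|\phi(rz)|\le4(1\vee|z|)\phi(r)\,.
\end{equation}
Moreover, pointwise limits of Bernstein functions are Bernstein functions. See \cite{SSV}, Chap.~3. We write $\asymp$ for two-sided bounds with absolute constants and put
\[N(x)=\kappa_+(1/x)\kappa_-(1/x)\,,\qquad\Psi^*(r)=\sup_{|\lambda|\le r}|\Psi(\lambda)|\,.\]
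Estimates like the following ones are standard, see for instance \cite{KMR} in the symmetric case. The proof applies to any factorization of a L\'evy exponent into two Bernstein functions.

\begin{lemma}\label{lem1}
We have $Q(x)\asymp\sup_{|\lambda|\le1/x}\re\Psi(\lambda)$ and $H(x)\asymp\Psi^*(1/x)\asymp N(x)$.
\end{lemma}

\begin{proof}
The upper bounds for $\re\Psi$ and $\Psi^*$ follow from (\ref{rep}) applied to $e^{i\lambda y}$, $|\lambda|\le1$. Conversely,
\[\int_0^1\re\Psi(\lambda/x)\,d\lambda=\A_x\Big(1-\frac{\sin y}y\Big)\ge\frac{Q(x)}7\,,\]
and (\ref{bound}) gives $|m(x)|\le|\Psi(1/x)|+CQ(x)$.

Now put $r=1/x$. From (\ref{wh}) and (\ref{bern}), $\Psi^*(r)\le16N(x)$. The function $\kappa_+(rz)\kappa_-(rz)(1+z)^{-2}$ is bounded and holomorphic in the right half-plane. Its modulus at $z=i\lambda$ is $|\Psi(r\lambda)|/(1+\lambda^2)$, which is at most $2\Psi^*(r)$ because $|\Psi|^{1/2}$ is subadditive. The maximum principle at $z=1$ gives $N(x)\le8\Psi^*(r)$.
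\end{proof}

So $N$ is continuous, positive and tends to $0$ at $\infty$. Consider the rescaled process $X^x_t=x^{-1}X_{t/N(x)}$. Its exponent is
\[\psi^x(\lambda)=\frac{\Psi(\lambda/x)}{N(x)}=\phi^x_+(-i\lambda)\,\phi^x_-(i\lambda)\,,\qquad\phi_\pm^x(z)=\frac{\kappa_\pm(z/x)}{\kappa_\pm(1/x)}\,.\]
We call a sequence $x_n\to\infty$ {\it admissible} if the following three limits exist:
\begin{itemize}
\item[--] $m(x_n)/N(x_n)$ converges to a real number $m_*$;
\item[--] $Q_{x_n}/N(x_n)$ converges weakly on $[-\infty,+\infty]$ to a measure $Q_*$, whose masses at $\pm\infty$ we denote by $k_\pm$;
\item[--] $\phi_\pm^{x_n}$ converge on $\{\re z>0\}$ to Bernstein functions $\phi_\pm$, with $\phi_\pm(1)=1$.
\end{itemize}
By Lemma \ref{lem1}, (\ref{bern}) and Montel's theorem, every sequence tending to $\infty$ has an admissible subsequence.

The associated {\it limit process} $Y$ is the L\'evy process whose generator $\B$ is given at $0$ by the right hand side of (\ref{rep}), with $m_*-k_++k_-$ in place of $m(x)$ and the restriction of $Q_*$ to $\R$ in place of $Q_x$. We denote its exponent by $\psi$, and we define $\B_r$, $m_Y$, $Q_Y$ and $H_Y$ as we did for $X$. From (\ref{rep}), if $f\in\T$ has limits at $\pm\infty$, then for all $r>0$,
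\begin{equation}\label{conv}
\lim_n\frac{\A_{rx_n}f}{N(x_n)}=\B_rf+k_+[f(+\infty)-f(0)]+k_-[f(-\infty)-f(0)]\,.
\end{equation}
Note also that, by Lemma \ref{lem1},
\begin{equation}\label{small}
\lim_{r\to\infty}\B_rf=0\qquad\mbox{and}\qquad H(rx)=O(N(x))\ \mbox{ for each fixed $r$.}
\end{equation}
We call the sequence {\it tight} if $k_+=k_-=0$. Then (\ref{conv}) holds for all $f\in\T$. In particular $\psi^{x_n}\to\psi$ pointwise, so $X_t^{x_n}$ converges in law to $Y_t$.

\begin{lemma}\label{lem2}
An admissible sequence is tight if and only if $\phi_+(0)\phi_-(0)=0$. In this case
\begin{equation}\label{whlim}
\psi(\lambda)=\phi_+(-i\lambda)\,\phi_-(i\lambda)\,,\qquad\lambda\in\R\,.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem1} and (\ref{conv}), applied to $l^2$ and $l$, give
\[\phi_+(1/r)\phi_-(1/r)\asymp Q_Y(r)+k_++k_-+|m_Y(r)+k_+-k_-|\,.\]
The first assertion follows by letting $r\to\infty$.

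Suppose for instance that $\phi_-(0)=0$. For $t>0$, the sub-probability measures with Laplace transforms $\exp(-t\phi_-^{x_n})$ converge weakly to a probability measure, so their Fourier transforms converge. Since $\phi_-^{x_n}(i\lambda)$ is bounded in $n$, it converges to $\phi_-(i\lambda)$. This limit is nonzero for almost every $\lambda$, and then
\[\phi_+^{x_n}(-i\lambda)\to\psi(\lambda)/\phi_-(i\lambda)\,.\]
The functions $\phi_+^{x_n}(z)/(1+z)$ are uniformly bounded, and they are the Poisson integrals of their boundary values. By dominated convergence, the almost everywhere limit of these boundary values has Poisson integral $\phi_+(z)/(1+z)$. This proves (\ref{whlim}) almost everywhere, hence everywhere by continuity.
\end{proof}

\section{Sinai's condition}

In this section $Y$ is a L\'evy process whose exponent has the form (\ref{whlim}), for some nonzero Bernstein functions $\phi_\pm$. Let $\B^+$ be the generator of the possibly killed subordinator with exponent $\phi_+$, and let $\B^-$ be that of the negative of the subordinator with exponent $\phi_-$. Let $\mathcal E$ be the space of smooth functions which tend to $0$ at $\pm\infty$ together with all their derivatives. The three generators map $\mathcal E$ into itself and
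\[\B=-\B^+\B^-\quad\mbox{on }\mathcal E\,.\]
Indeed, this is (\ref{whlim}) for functions of $C_c^\infty(\R)$, and it extends by approximation in the $C^2$ norm. This way of using the factorization comes from Silverstein \cite{Si} and Vigon \cite{Vi}.

\begin{lemma}\label{lem3}
For $f\in\mathcal E$, $\B f$ vanishes on $[0,\infty)$ if and only if $\B^-f$ does.
\end{lemma}

\begin{proof}
Put $w=\B^-f$. The value $\B^+w(x)$ depends only on the restriction of $w$ to $[x,\infty)$, which gives one implication. Conversely, suppose that $\B^+w=0$ on $[0,\infty)$, and let $\xi$ be the subordinator with exponent $\phi_+$ and lifetime $\zeta$. Dynkin's formula gives $w(x)=E(w(x+\xi_t);\,t<\zeta)$ for $x\ge0$. Since $\xi$ is killed or tends to $\infty$, the right hand side tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{The case $0<\beta<1$}

We first solve the problem without error term.

\begin{prop}\label{prop1}
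Let $0<\beta<1$. Then $\B_rF_\beta=0$ for all $r>0$ if and only if $\phi_-(z)=cz^\beta$ for some $c>0$.
\end{prop}

\begin{proof}
Let $g(y)=y^{\beta-1}\mathbf 1_{\{y>0\}}$. For $\eta\in C_c^\infty(\R)$, put $g_\eta(y)=\int g(y+v)\eta(v)\,dv$. This function belongs to $\mathcal E$. We have $F_\beta(y)=\beta\int_0^1g(1+sy)\,ds$, so that
\[F_\beta(y/r)=\beta r\int_r^\infty g(y+v)\,v^{-\beta-1}\,dv\,.\]
If $\eta\in C_c^\infty(0,\infty)$, then Fubini's theorem gives
\[g_\eta(y)=\int_0^\infty\big(r^{\beta+1}\eta(r)\big)'\,\frac{F_\beta(y/r)}{\beta r}\,dr\,,\qquad
\B g_\eta(0)=\int_0^\infty\big(r^{\beta+1}\eta(r)\big)'\,\frac{\B_rF_\beta}{\beta r}\,dr\,.\]
Hence $\B g_\eta(0)=0$ for all such $\eta$ if and only if $\B_rF_\beta/r$ is constant. By (\ref{small}) this constant must be $0$. Translating $\eta$ to the right and using Lemma \ref{lem3}, we see that $\B_rF_\beta\equiv0$ if and only if
\begin{equation}\label{van}
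\B^-g_\eta=0\ \mbox{ on }[0,\infty)\,,\quad\mbox{for all }\eta\in C_c^\infty(0,\infty)\,.
\end{equation}

Now for $\eta\in C_c^\infty(\R)$ and $z>0$,
\begin{equation}\label{lap}
\int_{\R}e^{-zy}\,\B^-g_\eta(y)\,dy=-\Gamma(\beta)\,\phi_-(z)z^{-\beta}\int_{\R}e^{zv}\eta(v)\,dv\,.
\end{equation}
If $\phi_-(z)=cz^\beta$, then $\B^-g_\eta(y)=-c\Gamma(\beta)\eta(-y)$ and (\ref{van}) holds.

Conversely, the distribution $\eta\mapsto\B^-g_\eta(0)$ always vanishes on $(-\infty,0)$. Under (\ref{van}) it is supported by $\{0\}$, so it is a finite combination of derivatives of $\delta_0$. Then (\ref{lap}) shows that $\phi_-(z)z^{-\beta}$ is a polynomial. It is $O(z^{1-\beta})$ at infinity, so it is constant.
\end{proof}

\begin{theorem}\label{th1}
Let $X$ be any L\'evy process and let $0<\beta<1$. Sinai's condition holds with index $\beta$ if and only if
\begin{equation}\label{crit1}
\A_xF_\beta=o(Q(x))\,,\qquad x\to\infty\,.
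\end{equation}
For a random walk, this reads
\[E\left(\frac{(1+S_1/x)_+^\beta-1}{S_1/x}\right)=\beta+o\Big(E\big(1\wedge(S_1/x)^2\big)\Big)\,.\]
\end{theorem}

\begin{proof}
Sinai's condition means that $\phi_-(z)=z^\beta$ for every admissible sequence. If it holds, then every such sequence is tight by Lemma \ref{lem2}. Proposition \ref{prop1} and (\ref{conv}) then give $\A_{x_n}F_\beta/N(x_n)\to\B_1F_\beta=0$. So $\A_xF_\beta=o(H(x))$, which is equivalent to (\ref{crit1}).

Conversely, assume (\ref{crit1}) and take an admissible sequence. Since $F_\beta(\pm\infty)=0$, (\ref{conv}) and (\ref{small}) give
\[\B_rF_\beta=\beta(k_++k_-)\,,\qquad r>0\,.\]
Letting $r\to\infty$, we see that the sequence is tight and that $\B_rF_\beta\equiv0$. By Lemma \ref{lem2} and Proposition \ref{prop1}, $\phi_-(z)=z^\beta$.
\end{proof}

\noindent{\it Remark}: Proposition \ref{prop1} also applies to $X$ itself. So $h(x)=cx^\beta$ holds exactly, and with it the two Beta laws of \cite{CC}, if and only if $\A_xF_\beta\equiv0$. This class is much larger than the stable one. By \cite{Vi}, it contains the exponents $(i\lambda)^\beta\phi(-i\lambda)$ for all Bernstein functions $\phi$ with a nonincreasing L\'evy density.

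\subsection{Relative stability of the overshoot}

\begin{theorem}\label{th2}
Let $X$ be any L\'evy process. Sinai's condition holds with index $1$ if and only if
\begin{equation}\label{crit2}
\Pi((-\infty,-x))+m(x)_+=o(H(x))\,,\qquad x\to\infty\,.
\end{equation}
\end{theorem}

\begin{proof}
Recall that if $Y$ has no negative jumps, then $\psi$ extends holomorphically to the upper half-plane and $E(e^{-zY_1})=e^{-\psi(iz)}$ for $z\ge0$. Moreover $r\,m_Y(r)$ increases to $E(Y_1)\in(-\infty,+\infty]$ as $r\to\infty$.

Assume Sinai's condition. Every admissible sequence is tight, with $\phi_-(z)=z$, so that $\B f=\B^+f'$. In particular $\B f(0)=0$ for $f\in C_c^\infty(-\infty,0)$, and $Y$ has no negative jumps. Then $\psi(iz)=-z\phi_+(z)$, so $m_Y(1)\le E(Y_1)=-\phi_+(0)\le0$. Hence the left hand side of (\ref{crit2}) is $o(N(x_n))$ along every admissible sequence.

Conversely, assume (\ref{crit2}) and take an admissible sequence. Then $Q_*$ does not charge $[-\infty,0)$, so $k_-=0$ and $Y$ has no negative jumps. From (\ref{conv}) we get $m_Y(r)+k_+\le0$ for all $r$. Letting $r\to\infty$, we find that the sequence is tight and that $E(Y_1)\le0$.

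For $f\in C_c^\infty(-\infty,0)$, the function $\B f$ vanishes on $[0,\infty)$, so $\B^-f(0)=0$ by Lemma \ref{lem3}. Thus $\phi_-$ has no L\'evy measure, i.e.\ $\phi_-(z)=k+dz$. It follows that $\psi(iz)=\phi_+(z)(k-dz)$ for $z\ge0$. Jensen's inequality gives $\psi(iz)\le0$, which forces $k=0$. So $\phi_-(z)=z$.
\end{proof}

\noindent{\it Remark}: These two proofs never use the fact that $x_n$ tends to $\infty$ rather than to $0$. Hence (\ref{crit1}) and (\ref{crit2}), taken as $x\downarrow0$, characterize the regular variation of $h$ at $0$.

\section{Spitzer's condition}

In this section $0<\rho<1$ and $\theta=\pi(\rho-1/2)$. We will use the Gil-Pelaez formula: if $Z$ has characteristic function $\varphi$ and $P(Z=0)=0$, then
\begin{equation}\label{gp}
P(Z<0)=\frac12-\frac1\pi\lim_{\varepsilon\to0,\,R\to\infty}\int_\varepsilon^R\im\varphi(\lambda)\,\frac{d\lambda}\lambda\,.
\end{equation}
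Changing $X$ into $-X$ exchanges $\rho$ and $1-\rho$, and $G_{1-\rho}(-y)=-G_\rho(y)$. So in the proofs we may suppose that $\theta\ge0$.

\subsection{Processes for which $P(Y_t<0)$ is constant}

The exponent of a strictly stable process is $c(e^{i\theta}\lambda)^\alpha$ for $\lambda\ge0$. The next result shows that a constant probability of being negative forces a similar form.

\begin{theorem}\label{th3}
Let $Y$ be a L\'evy process with generator $\B$ and exponent $\psi=u+iv$. Suppose that $u$ is strictly increasing on $[0,\infty)$ and that for some $c>0$ and $\delta\in(0,1)$, we have $E|Y_1|^\delta<\infty$ and $u(\lambda)\ge c\lambda^\delta$ for $\lambda\ge1$. If $\theta\ge0$, then the following assertions are equivalent.
\begin{itemize}
\item[$(a)$] $P(Y_t<0)=\rho$ for all $t>0$.
\item[$(b)$] $\B_rG_\rho=0$ for all $r>0$.
\item[$(c)$] $\psi(\lambda)=\Lambda(e^{i\theta}\lambda)$ for $\lambda\ge0$, where $\Lambda$ is continuous on the closed sector $\{0\le\arg\zeta\le\theta\}$, holomorphic inside, real on $[0,\infty)$, and $\re\Lambda\ge0$.
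\end{itemize}
For $\theta=0$, assertion $(c)$ means that $Y$ is symmetric.
\end{theorem}

\begin{proof}
The hypotheses imply that $Y_t$ has a density and that $\psi(\lambda)=O(\lambda^\delta)$ at $0$. For $\re p>0$ we have
\[\log(1-iy/p)=\int_0^\infty(1-e^{i\lambda y})e^{-p\lambda}\,\frac{d\lambda}\lambda\,.\]
Taking $p=re^{i\theta}$, we obtain
\begin{equation}\label{EG}
E\big(G_\rho(Y_t/r)\big)=-\im\int_0^\infty\big(1-e^{-t\psi(\lambda)}\big)\exp(-re^{i\theta}\lambda)\,\frac{d\lambda}\lambda\,.
\end{equation}
Dividing by $t$ and letting $t\downarrow0$ gives
\begin{equation}\label{BG}
\B_rG_\rho=-\im\int_0^\infty\psi(\lambda)\exp(-re^{i\theta}\lambda)\,\frac{d\lambda}\lambda\,.
\end{equation}

{\it Proof that $(c)$ implies $(a)$ and $(b)$.} The integral in (\ref{EG}) is that of $(1-e^{-t\Lambda(\zeta)})e^{-r\zeta}\,d\zeta/\zeta$ along the ray $\arg\zeta=\theta$. The factor $1-e^{-t\Lambda}$ is bounded and vanishes at $0$, so we may rotate this ray to the positive half-line, where the integrand is real. Hence $E(G_\rho(Y_t/r))=0$ for all $t$ and $r$, which gives $(b)$. Letting $r\downarrow0$, we get $\rho P(Y_t>0)=(1-\rho)P(Y_t<0)$, which is $(a)$.\\

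{\it Proof that $(b)$ implies $(c)$.} If $\theta=0$, then (\ref{BG}) shows that $v=0$. Suppose that $\theta>0$. We first bound the growth of $\psi$. For $\re s>0$, put
\[J(s)=\frac1s\int_0^\infty\psi(\lambda)e^{-\lambda/s}\,d\lambda=\B_1\Big(\frac{-isy}{1-isy}\Big)\,.\]
This is a Rogers function in the sense of Kwa\'snicki \cite{Kw1}. Indeed,
\begin{equation}\label{rog}
\re\frac{J(s)}s=\re s\cdot\B_1\Big(\frac{y^2}{|1-isy|^2}\Big)\ge\frac{\re s}{4|s|^2}\,Q_Y(1/|s|)>0\,.
\end{equation}
Hence $\arg J(s)=\arg s+\arg(J(s)/s)$ is harmonic with values in $(-\pi,\pi)$. Differentiating (\ref{BG}) in $r$, we see that $J$ is real on the ray $\arg s=-\theta$, so $\arg J$ vanishes there. The sector $-\theta<\arg s<\pi/2$ has opening $\pi\rho$, and the maximum principle gives in this sector
\[\arg J(s)\le(\arg s+\theta)/\rho\,.\]
By the Cauchy-Riemann equations, $r\frac d{dr}\log J(re^{-i\theta})\le1/\rho$. With (\ref{rog}), this yields $Q_Y(1/r)=O(r^{1/\rho})$ as $r\to\infty$. Moreover $H_Y\le CQ_Y$ by $(b)$ and (\ref{bound}). So Lemma \ref{lem1} gives
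\begin{equation}\label{growth}
\psi(\lambda)=O(\lambda^{1/\rho})\,,\qquad\lambda\to\infty\,.
\end{equation}

Let $\Sigma=\{|\arg\zeta|<\theta\}$ and define $\Lambda$ on $\partial\Sigma$ by $\Lambda(\lambda e^{\pm i\theta})=\psi(\pm\lambda)$, $\lambda\ge0$. The fact that $J(e^{-i\theta}/r)$ is real means that
\[\int_{\partial\Sigma}\Lambda(\zeta)e^{-r\zeta}\,d\zeta=0\,,\qquad r>0\,.\]
Integrate this identity against $r^{n+3}e^{-r}\,dr$, $n\ge0$, and set $w=1/(1+\zeta)$. This change of variable maps $\Sigma$ onto a bounded convex lens $L$. The function $w^2\Lambda$ is continuous on $\partial L$, by (\ref{growth}) and since $1/\rho<2$. We obtain
\[\int_{\partial L}(w^2\Lambda)\,w^n\,dw=0\,,\qquad n\ge0\,.\]
By the theorem of F.\ and M.\ Riesz (\cite{Du}, Chap.~10), a continuous function with vanishing moments on the boundary of a bounded convex domain has a holomorphic extension which is continuous on the closure. So $\Lambda$ extends to $\overline\Sigma$, with polynomial growth. By uniqueness $\Lambda(\bar\zeta)=\overline{\Lambda(\zeta)}$.

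The Phragm\'en-Lindel\"of theorem, applied to $\Lambda(\zeta)(1+\zeta)^{-1/\rho}$, shows that
\begin{equation}\label{growth2}
|\Lambda(\zeta)|\le C(1+|\zeta|)^{1/\rho}\quad\mbox{in }\Sigma\,.
\end{equation}
Since $1/\rho<1/(2\rho-1)=\pi/(2\theta)$, the same theorem applies to $e^{-\Lambda}$, and gives $\re\Lambda\ge0$.\\

{\it Proof that $(a)$ implies $(c)$.} The idea is to read $(a)$ as an equilibrium condition for the measure $d\lambda/\lambda$ placed on the curve described by $\psi$. The function $u$ is a homeomorphism of $[0,\infty)$, so the points $u(\lambda)+i|v(\lambda)|$, $\lambda\ge0$, form the graph of a continuous function $\tau$ on $[0,\infty)$, with $\tau(0)=0$. Let $O$ be the complement in $\mathbb C$ of $\{s+iy:s\ge0,\,|y|\le\tau(s)\}$. It is a connected open set. Put
\[W(w)=\int_0^\infty\log\left|\frac{\overline{\psi(\lambda)}-w}{\psi(\lambda)-w}\right|\frac{d\lambda}\lambda\,,\qquad w\in O\,.\]
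Locally uniformly in $w$, the logarithm and its gradient are $O(|v|/(1+|\psi|^2))$, and our hypotheses give
\begin{equation}\label{integ}
\int_0^\infty\frac{|v(\lambda)|}{1+|\psi(\lambda)|^2}\,\frac{d\lambda}\lambda<\infty\,.
\end{equation}
So $W$ is harmonic in $O$, and it vanishes on $(-\infty,0)$.

Apply (\ref{gp}) to $Y$ taken at an independent exponential time with parameter $q$. Its characteristic function is $q/(q+\psi)$, and $(a)$ gives for $w=-q$
\[2\,\partial_wW(w)=\int_0^\infty\left(\frac1{\psi(\lambda)-w}-\frac1{\overline{\psi(\lambda)}-w}\right)\frac{d\lambda}\lambda=\frac{2i\theta}w\,.\]
Both sides are holomorphic in $O$. Therefore
\begin{equation}\label{W}
W(w)=2\theta(\pi-\arg w)\,,\qquad w\in O\,,\quad0<\arg w<2\pi\,.
\end{equation}

Let $\Hp$ be the upper half-plane and let $\Gamma$ be the part of the graph of $\tau$ which lies in $\Hp$. The Green function of $\Hp$ is
\[\G(w,\zeta)=\log\left|\frac{w-\bar\zeta}{w-\zeta}\right|\le\frac{2\im w\im\zeta}{|w-\zeta|^2}\,.\]
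Let $\nu_\pm$ be the image of $\mathbf 1_{\{\pm v>0\}}d\lambda/\lambda$ by $u+i|v|$. By (\ref{integ}), the potentials $\G\nu_\pm$ are superharmonic in $\Hp$ and harmonic off $\Gamma$. Put
\[D(w)=\G\nu_-(w)+2\theta(\pi-\arg w)-\G\nu_+(w)\,.\]
Near each point of $\Gamma$, one of the two measures vanishes. So $D$ is subharmonic near the points where $v>0$, and superharmonic near those where $v<0$. By (\ref{W}), $D=0$ on $O\cap\Hp$.

Each point of $\Gamma$ is the end of a vertical segment contained in $O$, and a segment is not thin at its ends (\cite{Ra}, section 3.8). Hence $D=0$ on $\Gamma$, and both potentials are finite everywhere. The domination principle (\cite{AG}, Chap.~5) states that a finite Green potential which is majorized by a nonnegative superharmonic function on a set carrying its measure is majorized by it everywhere. Applied to $\G\nu_+$, it gives $D\ge0$ in $\Hp$.

At a point of $\Gamma$ where $v<0$, the superharmonic function $D$ would attain its minimum. It would then vanish in a disc, although $\nu_-$ charges this disc. Hence $v\ge0$. If $\theta=0$, the same argument applies to $-Y$, so $v=0$ and we are done.

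Suppose now that $\theta>0$ and write $\nu=\nu_+$. Let us show that $v>0$ on $(0,\infty)$. If $v(\lambda_0)=0$ and $s_0=u(\lambda_0)>0$, then (\ref{W}) gives $\G\nu(s_0+iy)\to2\pi\theta$ as $y\downarrow0$. The part of $\nu$ corresponding to $\lambda\notin[\lambda_0/2,2\lambda_0]$ contributes $O(y)$, by (\ref{integ}). The remaining part is a finite measure. For each $\zeta\in\Hp$, the average of $\G(s_0+iy,\zeta)$ over $y\in(0,\varepsilon)$ tends to $0$ with $\varepsilon$. This average is bounded by an absolute constant, because
\[\G(s_0+iy,\zeta)\le\log\left|\frac{y+\im\zeta}{y-\im\zeta}\right|.\]
By dominated convergence, the average of $\G\nu(s_0+iy)$ tends to $0$, which is a contradiction.

Thus $\Omega=\{s+iy:s>0,\,0<y<\tau(s)\}$ is a Jordan domain of the Riemann sphere. Let $\Lambda$ be a conformal map of $\{0<\arg\zeta<\theta\}$ onto $\Omega$ whose homeomorphic extension to the closures fixes $0$ and $\infty$. It maps the positive half-line onto itself and the ray $\arg\zeta=\theta$ onto $\Gamma$. Consider
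\[V(w)=\G\nu(w)+2\theta\arg w=2\pi\theta-D(w)\,.\]
This function is lower semicontinuous and takes its values in $[0,2\pi\theta]$. It is harmonic in $\Omega$ and equals $2\pi\theta$ on $\Hp\setminus\Omega$. Hence it is continuous in $\Hp$. By (\ref{integ}), it tends to $0$ at each point of $(0,\infty)$. Uniqueness for the bounded Dirichlet problem gives $V(\Lambda(\zeta))=2\pi\arg\zeta$.

By conformal invariance, the Riesz measure of $V\wedge2\pi(\theta-\varepsilon)$ is the image of $dr/r$ by $r\mapsto\Lambda(re^{i(\theta-\varepsilon)})$. These functions converge uniformly to $V$ as $\varepsilon\downarrow0$, and the Riesz measure of $V$ is $\nu$. So $\nu$ is the image of $dr/r$ by $r\mapsto\Lambda(re^{i\theta})$. Consequently, the increasing homeomorphism $\lambda\mapsto r$ defined by $\psi(\lambda)=\Lambda(re^{i\theta})$ preserves the measure $d\lambda/\lambda$. It is therefore linear, and $(c)$ follows by rescaling $\Lambda$.
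\end{proof}

\subsection{The criterion}

We now introduce the hypothesis
\[\liminf_{\lambda\downarrow0}\frac{\re\Psi(c\lambda)}{\re\Psi(\lambda)}>1\quad\mbox{for every }c>1\,.\eqno(\mbox{M})\]
It puts no restriction on the drift or on the signs of the jumps. It holds when $\re\Psi$ is regularly varying at $0$ with a positive index. This covers finite variance, and also the case where $\Pi(|y|>x)$ is regularly varying with index $-\alpha\in(-2,0)$, see \cite{BGT}, section 8.1.

It also holds when the image of $\Pi$ by $y\mapsto|y|$ has a density $n$ near $\infty$ such that $y^{1+\delta}n(y)$ is nonincreasing for some $\delta>0$. Indeed, a change of variable then gives $\re\Psi(c\lambda)\ge c^\delta\re\Psi(\lambda)-O(\lambda^2)$, and $\lambda^2=o(\re\Psi(\lambda))$ unless the variance is finite.

\begin{theorem}\label{th4}
Assume {\rm(M)} and let $0<\rho<1$. Then $P(X_t<0)\to\rho$ as $t\to\infty$ if and only if
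\begin{equation}\label{crit3}
\A_xG_\rho=o(Q(x))\,,\qquad x\to\infty\,.
\end{equation}
For a random walk, this reads
\[E\big(\arg(x+e^{i\pi\rho}S_1)\big)=o\Big(E\big(1\wedge(S_1/x)^2\big)\Big)\,.\]
\end{theorem}

\begin{proof}
From (M) with $c=2$ and Lemma \ref{lem1}, there are $C,\delta>0$ such that $Q(rx)\le Cr^{-\delta}Q(x)$ for all $r\ge1$ and all large $x$. By (\ref{conv}), every admissible sequence is tight and $Q_Y(r)=O(r^{-\delta})$. So $Y_1$ has a finite moment of some positive order.

Moreover, for each $c>1$ there is $\gamma(c)>1$ such that $u=\re\psi$ satisfies $u(c\lambda)\ge\gamma(c)u(\lambda)$ for all $\lambda>0$. If $u$ vanishes at some $\lambda>0$, then it vanishes on an interval and $Y$ is a pure drift, which is nonzero by (\ref{whlim}). In this case $(a)$ and $(b)$ of Theorem \ref{th3} both fail. Otherwise $Y$ satisfies the hypotheses of that theorem. In both cases $(a)$ and $(b)$ are equivalent and $P(Y_t=0)=0$.

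It follows that $P(X_{t/N(x_n)}<0)\to P(Y_t<0)$. Since $1/N$ is continuous and tends to $\infty$, Spitzer's condition holds if and only if every limit process satisfies $(a)$. By (\ref{conv}) and (\ref{small}), the relation (\ref{crit3}) holds if and only if every limit process satisfies $(b)$.
\end{proof}

\begin{coro}\label{cor1}
Let $0<\beta,\rho<1$.
\begin{itemize}
\item[$(i)$] If two independent L\'evy processes satisfy Sinai's condition with index $\beta$, then so does their sum. The same is true of Spitzer's condition with parameter $\rho$, if both processes satisfy {\rm(M)}.
\item[$(ii)$] Under {\rm(M)}, $P(X_t<0)\to1/2$ if and only if $m(x)=o(Q(x))$.
\item[$(iii)$] If $\Pi(|y|>x)$ is regularly varying with index $-\alpha\in(-2,0)$ and $P(X_t<0)\to\rho$, then $X$ is attracted to a strictly $\alpha$-stable law.
\end{itemize}
\end{coro}

\begin{proof}
The quantities $\A_x$, $Q$ and $\re\Psi$ are additive, which gives $(i)$.

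For $(ii)$, Spitzer's condition holds if and only if every limit process is symmetric. The derivative of $r\,m_Y(r)$ is the difference of the two tails of the L\'evy measure of $Y$. So $Y$ is symmetric if and only if $m_Y\equiv0$, and we conclude by (\ref{conv}).

In case $(iii)$, every limit process satisfies Theorem \ref{th3}, with $u(\lambda)=c\lambda^\alpha$ and $c>0$. We claim that $\psi(\lambda)=c(e^{i\theta}\lambda)^\alpha/\cos\alpha\theta$ for $\lambda\ge0$. This is clear if $\theta=0$. If $\theta>0$, then (\ref{growth2}) gives $\alpha\le1/\rho<\pi/(2\theta)$. The real part of $\Lambda(\zeta)-c\zeta^\alpha/\cos\alpha\theta$ vanishes on $\partial\Sigma$, hence in $\Sigma$ by the Phragm\'en-Lindel\"of theorem, and the claim follows. Therefore
\[\lim_{x\to\infty}\frac{\Psi(\lambda/x)}{\re\Psi(1/x)}=\frac{(e^{i\theta}\lambda)^\alpha}{\cos\alpha\theta}\,,\qquad\lambda\ge0\,,\]
which is the required attraction.
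\end{proof}

\subsection{Two counterexamples}

\begin{prop}\label{prop2}
Without {\rm(M)}, both implications of Theorem $\ref{th4}$ fail for $\rho=1/2$.
\end{prop}

\begin{proof}
Note that $G_{1/2}=\arctan$. Put $w_k=1/k!$, $y_k=e^{k^3}$ and $y'_k=y_k(k+2)/(k+1)$. Let $X$ be the compound Poisson process with $\Pi=\sum_{k\ge1}w_k(\delta_{y_k}+\delta_{-y'_k})$. For $y_j\le x<y_{j+1}$,
\[|\A_xG_{1/2}|\le\sum_kw_{k+1}\Big(1\wedge\frac{y_k}x\Big)\le2w_{j+1}\frac{y_j}x+2w_{j+2}\,,\qquad Q(x)\ge w_j\frac{y_j^2}{x^2}+w_{j+1}\,.\]
So (\ref{crit3}) holds.

At time $k!$, the numbers $n$ and $n'$ of jumps $y_k$ and $-y_k'$ are independent Poisson variables with mean $1$. With probability tending to $1$, there is no larger jump and the smaller jumps contribute $o(y'_k-y_k)$. Hence
\[\liminf_kP(X_{k!}<0)\ge P(n\le n')-P(n=n'=0)=\tfrac12+\tfrac12P(n=n')-e^{-2}>\tfrac12\,.\]

For the other implication, take the probability density proportional to $y^{-4}\sin^4(y/4)$ and convolve it with a Gaussian density. The result is comparable to $(1+|y|)^{-4}$. Its characteristic function $\varphi$ is real, vanishes off $(-1,1)$, is smooth on $[0,1/2]$ and satisfies $\varphi'(0)=0$. For large $B$, the function
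\[K(\lambda)=\sum_{k\ge1}B^k\big(1-\varphi(B^{-k}\lambda)\big)\]
is $O(1/B)$ in $C^4([1,9])$. Let $\chi\in C_c^\infty(1,9)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[2,8]$, and let $\eta\in C_c^\infty(4,8)$ be real and nonzero. For $\lambda\ge0$ put
\[\varphi_1(\lambda)=\varphi(\lambda)+\chi(\lambda)K(\lambda)+i\varepsilon[\eta(\lambda)-\eta(2\lambda)]\,,\qquad\varphi_1(-\lambda)=\overline{\varphi_1(\lambda)}\,.\]
The inverse Fourier transform of $\varphi_1-\varphi$ is bounded by $C(\varepsilon+1/B)(1+|y|)^{-4}$. So $\varphi_1$ is a characteristic function when $\varepsilon>0$ and $1/B$ are small. Then
\[\Psi(\lambda)=\sum_{k\in\mathbb Z}B^k\big(1-\varphi_1(B^{-k}\lambda)\big)\]
is a L\'evy exponent such that $\Psi(B\lambda)=B\Psi(\lambda)$. On $[1,B]$,
\[\Psi(\lambda)=\frac B{B-1}+(1-\chi(\lambda))K(\lambda)-i\varepsilon[\eta(\lambda)-\eta(2\lambda)]\,.\]
In particular $\re\Psi$ is comparable to $|\lambda|$, so $X_t$ has a density.

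In the integral of $\im e^{-t\Psi(\lambda)}\,d\lambda/\lambda$ over $[1,B]$, only $[2,4]$ and $[4,8]$ contribute, and they cancel each other. By scaling, the same holds on every $[B^k,B^{k+1}]$, and (\ref{gp}) gives $P(X_t<0)=1/2$ for all $t$. On the other hand, $\A_xG_{1/2}/Q(x)$ is invariant under $x\mapsto Bx$. By (\ref{BG}) it is not identically zero, since $\Psi$ is not real. So (\ref{crit3}) fails.
\end{proof}

\section{The two conditions together}

Neither of the two conditions implies that $X$ is attracted to a stable law, as the remark after Theorem \ref{th1} and the symmetric processes show. We now prove that together they do. This is a converse to the results of Rogozin \cite{Ro} and of Doney and Greenwood \cite{DG} on the attraction of ladder variables. It was known for processes without negative jumps, see \cite{Do1} and \cite{Be}, Chap.~VII. It may also be compared with the theorem of Kwa\'snicki \cite{Kw2} that the joint law of the ladder time and the ladder height determines the walk. Here we only use the asymptotic behaviour of the two marginals. Hypothesis (M) is not needed.

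\begin{theorem}\label{th5}
Let $X$ be any L\'evy process which satisfies Sinai's condition with index $\beta\in(0,1]$ and Spitzer's condition with parameter $\rho\in[0,1]$. Then $\rho>0$ and $X$ is attracted to a strictly stable law with index $\alpha=\beta/\rho$. More precisely,
\[\lim_{x\to\infty}\frac{\Psi(\lambda/x)}{N(x)}=(i\lambda)^{\alpha\rho}(-i\lambda)^{\alpha(1-\rho)}\,,\qquad\lambda\in\R\,.\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem2}, every admissible sequence is tight and $\psi(\lambda)=(i\lambda)^\beta\phi_+(-i\lambda)$. Put $\omega(r)=r^\beta\phi_+(r)$. This is an increasing homeomorphism of $(0,\infty)$ with $\omega(1)=1$. It suffices to prove that $\rho>0$ and that $\omega(r)=r^{\beta/\rho}$.

By Lemma \ref{lem1}, $\psi$ is unbounded, so $Y$ is not a compound Poisson process. If $\mathbf e_q$ is an independent exponential time with parameter $q$, then $P(Y_{\mathbf e_q}=0)=0$, see \cite{Be}, Chap.~I. Spitzer's condition therefore gives
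\begin{equation}\label{const}
P(Y_{\mathbf e_q}<0)=\rho\,,\qquad q>0\,.
\end{equation}

If $\beta=1$, then $Y$ has no negative jumps and $E(e^{-zY_1})=e^{\omega(z)}$. With $\Theta=\omega^{-1}$, the left hand side of (\ref{const}) equals $q\Theta'(q)/\Theta(q)$, see \cite{Ky}, Corollary 8.9. Hence $\Theta(q)=q^\rho$, which is the result.

Suppose that $\beta<1$. The formula $\psi(\lambda)=e^{i\pi\beta}z^\beta\phi_+(z)$, where $z=-i\lambda$, extends $\psi$ holomorphically to the first quadrant. There, (\ref{bern}) gives
\[|\arg\psi|\le\pi(1+\beta)/2<\pi\qquad\mbox{and}\qquad|\psi(\lambda)|\ge|\lambda|^\beta\phi_+(\im\lambda)\,.\]
So $q/(q+\psi)$ is bounded in the quadrant. It tends to $1$ at $0$, and to $0$ at infinity along each interior ray. We may thus rotate the path in (\ref{gp}) to the imaginary axis, where $\psi(ir)=e^{i\pi\beta}\omega(r)$. The small arc around $0$ cancels the term $1/2$, and (\ref{const}) becomes
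\[\int_0^\infty K_\beta(s/q)\,\mu(ds)=\rho\,,\qquad K_\beta(s)=\frac{\sin\pi\beta}\pi\,\frac s{1+2s\cos\pi\beta+s^2}\,,\]
where $\mu$ is the image of $dr/r$ by $\omega$.

Let $\chi$ be continuous with compact support in $(0,\infty)$, and put $I=\int\chi(s)\,ds/s$. Since $|\chi|\le CK_\beta$, the continuous function $M(q)=\int\chi(s/q)\,\mu(ds)$ is bounded. By Fubini's theorem, its multiplicative convolution with $K_\beta$ is the constant $\rho I$. On the other hand,
\[\int_0^\infty K_\beta(s)\,s^{it}\,\frac{ds}s=\frac{\sinh\pi\beta t}{\sinh\pi t}\,,\qquad t\in\R\,.\]
This transform never vanishes and equals $\beta$ at $t=0$. Wiener's Tauberian theorem then shows that $M\equiv\rho I/\beta$. As $\chi$ is arbitrary, $\mu(ds)=(\rho/\beta)\,ds/s$. Hence $\rho>0$ and $\log r=(\rho/\beta)\log\omega(r)$, which completes the proof.
\end{proof}

\end{document}
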